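# A Short Proof of the Converse Theorem for Control Barrier Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control barrier functions (CBFs) are a standard way to certify safety, so it is natural to ask whether every safe set has one. Mestres and Cortés answered affirmatively under any one of four additional conditions, with a separate argument for each, and left the general case open. This paper gives a single elementary argument that needs none of these conditions. We multiply the function defining the safe set by a positive smooth weight, and write both the weight and the class $\mathcal K_\infty$ function as series. The construction applies to every safe controller and keeps zero as a regular value whenever the defining function has this property. We then deduce converse results for extended CBFs and for compatible pairs of control Lyapunov and barrier functions. An example shows that the class $\mathcal K_\infty$ function cannot in general be locally Lipschitz.

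## I. Introduction

A safety specification asks that the state of a control system never leave a prescribed set. CBFs turn this requirement on trajectories into a pointwise inequality on the input, which can be enforced in real time. Converse theorems determine whether anything is lost in this translation. For compact sets the answer is well understood. On an unbounded set, the function that defines the set may decrease arbitrarily fast at states where its value is small, and then it fails the CBF inequality. We show that a positive weight always removes this obstacle.

#### *Literature Review*

CBFs go back to [2] and took their current form in [3], [4]. For systems without inputs, converse theorems are available under structural assumptions [5], under robust safety [6], [7], and with time-varying certificates [8]. The paper [9] gives necessary and sufficient conditions for the existence of zeroing and exponential barrier functions in safety verification. If a safe set is compact and its defining function has zero as a regular value, then that function is itself a CBF [3], [4]; see also [10].

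The closest work is that of Mestres and Cortés [1]. Their main converse result, [1, Theorem IV.3], allows unbounded sets under additional conditions. One of its cases is proved with a Hamilton–Jacobi value function [11], Rademacher's theorem, and two smoothing procedures from converse Lyapunov theory [12]. Another is proved by multiplying the defining function by $e^{-\|F\|^2}$, where $F$ is the closed-loop vector field, and requires polynomial growth bounds. Alternatively, one can keep the defining function and let the decay rate depend on the state, as with the extended CBFs of [1] and the optimal-decay CBFs of [13]. Positive weights are also used in [14], to alter a known CBF at finitely many points. We are not aware of an earlier proof that removes the conditions of [1].

Our ingredients are not new. The idea of weighting the defining function comes from [1]. Summing cutoff functions with rapidly decreasing coefficients is a classical device, associated with Borel and Whitney [15]. Our class $\mathcal K_\infty$ function is a variant of the one used for compact sets in [3]. The contribution is to choose the weight so that the Lie derivative of the product vanishes at infinity, after which the argument for compact sets works on any set.

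#### *Statement of Contributions*

1. We prove that every safe set defined by a continuously differentiable function admits a CBF. This contains all four cases of [1, Theorem IV.3] and settles the problem left open there. The proof uses only a bump function, term-by-term differentiation, and compactness.
2. We deduce a characterization of safe controllers, the converse theorem for extended CBFs, and the existence of a compatible pair of certificates whenever safe stabilization is possible.
3. We show that the class $\mathcal K_\infty$ function cannot always be locally Lipschitz, even under the conditions of [1].

Table I collects these results.

| Result | Assumptions | Statement |
|---|---|---|
| Thm IV.2 | safety | ∃ CBF |
| Cor IV.3 | regular value | safe controller ⇔ weighted CBF inequality |
| Cor IV.8 | safety | ∃ extended CBF |
| Cor V.1 | safe stabilization | ∃ compatible CLF-CBF pair |

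*Table I. Results of this paper. Only Theorem IV.2 is needed to recover [1, Theorem IV.3].*

## II. Preliminaries

This section fixes notation and recalls the definitions, which follow [1].

### A. Notation

The interior and boundary of a set $\mathcal S$ are $\operatorname{Int}(\mathcal S)$ and $\partial\mathcal S$, and $\|\cdot\|$ is the Euclidean norm. Smooth means infinitely differentiable. For a vector field $F$ and a continuously differentiable function $\varphi$, we write $L_F\varphi=\nabla\varphi^TF$. Zero is a regular value of $\varphi$ if $\nabla\varphi\neq0$ wherever $\varphi=0$. A function $\alpha:\mathbb R\to\mathbb R$ is of extended class $\mathcal K_\infty$ if it is continuous, strictly increasing and onto, with $\alpha(0)=0$. We set $\operatorname{sat}(r)=\max\{-1,\min\{r,1\}\}$.

### B. Control Lyapunov and Barrier Functions

Let $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ be locally Lipschitz, and consider

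$$\dot x=f(x,u).\tag{1}$$

A *safe controller* for a closed set $\mathcal C$ is a locally Lipschitz $k:\mathbb R^n\to\mathbb R^m$ such that solutions of $\dot x=f(x,k(x))$ starting in $\mathcal C$ stay in $\mathcal C$ as long as they exist. We do not require them to exist for all time. The set $\mathcal C$ is *safe* if it has a safe controller. A *candidate CBF* of $\mathcal C$ is a continuously differentiable $h:\mathbb R^n\to\mathbb R$ with

$$\mathcal C=\{h\ge0\},\qquad \partial\mathcal C=\{h=0\},\qquad \operatorname{Int}(\mathcal C)=\{h>0\}.\tag{2}$$

**Definition II.1** *(Control barrier function):* A candidate CBF $B$ of $\mathcal C$ is a **CBF** of $\mathcal C$ if there is an extended class $\mathcal K_\infty$ function $\alpha$ such that each $x\in\mathcal C$ admits an input $u$ with

$$\nabla B(x)^Tf(x,u)\ge-\alpha(B(x)).\tag{3}$$

**Definition II.2** *(Control Lyapunov function and compatibility):* Let $\Gamma$ be an open set containing the origin. A continuously differentiable, positive definite $V:\Gamma\to\mathbb R$ with compact sublevel sets is a **CLF** on $\Gamma$ if there is a positive definite $W$ such that each $x\in\Gamma\setminus\{0\}$ admits an input $u$ with

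$$\nabla V(x)^Tf(x,u)\le-W(x).\tag{4}$$

If $\mathcal C\subset\Gamma$, then $V$ and a CBF $B$ are **compatible** if at each $x\in\mathcal C$ a single input satisfies (3) and (4). They are **strictly compatible** if at each $x\in\mathcal C\setminus\{0\}$ a single input satisfies both strictly.

The next two classical results are used only in corollaries.

**Theorem II.3** *(Nagumo [16], in the form of [13, Lemma 2]):* Let $h$ be a candidate CBF of $\mathcal C$ with zero as a regular value. A locally Lipschitz $k$ is a safe controller if and only if $\nabla h(x)^Tf(x,k(x))\ge0$ for all $x\in\partial\mathcal C$.

**Theorem II.4** *(Converse Lyapunov theorem [17, Theorem 4.17]):* Let $F$ be locally Lipschitz, and let the origin be asymptotically stable for $\dot x=F(x)$ with region of attraction $\Gamma$. On the open set $\Gamma$ there are a smooth positive definite $V$ with compact sublevel sets and a continuous positive definite $W$ such that $L_FV\le-W$.

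## III. Problem Statement

We start from the following result.

**Theorem III.1** *(Mestres and Cortés [1, Theorem IV.3]):* Let $\mathcal C$ be a safe set with a candidate CBF $h$. Then $\mathcal C$ has a CBF provided that one of the following holds:

- (i) for some function $u_*$ and some extended class $\mathcal K_\infty$ function $\alpha$, one has $\nabla h(x)^Tf(x,u_*(x))\ge-\alpha(r)$ whenever $0\le h(x)\le r$;
- (ii) for some safe controller, $\inf_{t\ge0}h(x(t))>0$ along every closed-loop solution starting in $\operatorname{Int}(\mathcal C)$;
- (iii) $f$ and some safe controller $k$ are continuously differentiable and, with $F(x)=f(x,k(x))$, both $\|\nabla(\|F\|^2)\|^2$ and $\|\nabla h\|^2$ are bounded on $\mathcal C$ by polynomials in $\|F\|$;
- (iv) $\mathcal C$ is compact.

We address two questions.

- **(P1)** Is there one elementary proof of Theorem III.1, and can conditions (i)–(iv) be dropped?
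- **(P2)** Does safe stabilization by itself guarantee a compatible CLF-CBF pair? In [1, Theorem V.3(ii)] this is shown when the safe stabilizing controller also meets one of (i)–(iv).

## IV. Converse Results for Safety

This section answers (P1). We begin with the system that [1] offers as an instance beyond the reach of Theorem III.1.

**Example IV.1** *(A weight repairs the candidate):* Let $h(x)=e^x\sin x$ on $\mathbb R$, and let the dynamics be $\dot x=F(x)=h(x)$. The set $\mathcal C=\{h\ge0\}$ is safe, but $h$ is not a CBF [1, Example IV.10]. Take instead $B(x)=e^{-x^2}h(x)$. On $\mathcal C$ we have $0\le B\le e^{x-x^2}$, so

$$L_FB=(h'-2xh)\,B\ \ge\ -(\sqrt2+2|x|)\,e^{(3x-x^2)/2}\sqrt B .$$

The coefficient of $\sqrt B$ is bounded, and hence $B$ is a CBF. △

### A. Converse Theorem for CBFs

The Gaussian weight works in Example IV.1 because it makes the Lie derivative small far from the origin. The next result arranges this for any system.

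**Theorem IV.2** *(Every safe set admits a CBF):* Let $h$ be a candidate CBF of $\mathcal C$, and let $k$ be a safe controller. There exist a smooth $w:\mathbb R^n\to(0,1]$ and an extended class $\mathcal K_\infty$ function $\alpha$ such that $B=wh$ satisfies

$$\nabla B(x)^Tf(x,k(x))\ge-\alpha(B(x))\qquad\text{for all }x\in\mathcal C.\tag{5}$$

In particular, $B$ is a CBF of $\mathcal C$. If zero is a regular value of $h$, it is also a regular value of $B$.

*Proof.* Write $F(x)=f(x,k(x))$.

**First step: construction of the weight.** Fix a smooth, compactly supported $\chi:\mathbb R^n\to[0,1]$ with $\chi(0)=1$, and let $\chi_j(x)=\chi(x/j)$ for $j\ge1$. The function $L_F(\chi_jh)$ is continuous and compactly supported, so its absolute value is bounded by some $M_j\ge1$. Define

$$w=\sum_{j=1}^\infty\frac{\chi_j}{2^jM_j}.$$

Each partial derivative of $\chi_j$ is bounded independently of $j$, so $w$ is smooth and may be differentiated term by term. Clearly $w\le1$, and $w>0$ because $\chi_j(x)\to1$ for every $x$. Thus $B=wh$ is a candidate CBF. On $\partial\mathcal C$ we have $\nabla B=w\nabla h$, which gives the claim about regular values. Moreover,

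$$L_FB=\sum_{j=1}^\infty\frac{L_F(\chi_jh)}{2^jM_j},$$

where the $j$th term has compact support and absolute value at most $2^{-j}$. Therefore

$$|L_FB|\le1,\qquad L_FB(x)\to0\ \text{ as }\|x\|\to\infty.\tag{6}$$

**Second step: construction of $\alpha$.** Along the solution starting at a point of $\partial\mathcal C$, the value of $B$ is initially zero and stays nonnegative. Hence $L_FB\ge0$ on $\partial\mathcal C$. It follows from this and (6) that, for $j\ge1$, the set

$$K_j=\{x\in\mathcal C:\ L_FB(x)\le-2^{-j}\}$$

is compact and contained in $\{B>0\}$. Choose $\delta_j>0$ with $B\ge\delta_j$ on $K_j$, and define

$$\alpha(r)=r+\sum_{j=1}^\infty2^{1-j}\operatorname{sat}(r/\delta_j).\tag{7}$$

The series converges uniformly and its terms are continuous, odd and nondecreasing, so $\alpha$ is of extended class $\mathcal K_\infty$.

Let $x\in\mathcal C$. If $L_FB(x)\ge0$, then (5) is immediate. Otherwise, by (6), there is $j\ge1$ with $2^{-j}\le-L_FB(x)\le2^{1-j}$. Then $x\in K_j$, so $B(x)\ge\delta_j$, and the $j$th term of (7) gives

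$$\alpha(B(x))\ge2^{1-j}\ge-L_FB(x).\qquad\blacksquare$$

Theorem III.1 follows at once, with none of (i)–(iv) used. When the boundary is regular, we also obtain an equivalence.

**Corollary IV.3** *(Characterization of safe controllers):* Let $h$ be a candidate CBF of $\mathcal C$ with zero as a regular value. A locally Lipschitz $k$ is a safe controller if and only if (5) holds with $B=wh$, for some smooth $w>0$ and some extended class $\mathcal K_\infty$ function $\alpha$.

*Proof.* Necessity is Theorem IV.2. Conversely, on $\partial\mathcal C$ inequality (5) reads $w\,\nabla h^Tf(x,k(x))\ge0$, so Theorem II.3 applies. ∎

**Remark IV.4** *(Role of the regular value):* The first step does not use safety, and it already yields a CBF in the literal sense of Definition II.1. Indeed, $\tilde B=B|B|$ is a candidate CBF, and (6) gives $L_F\tilde B\ge-2\sqrt{\tilde B}$ on $\mathcal C$. This is an even shorter proof of Theorem III.1. However, $\nabla\tilde B$ vanishes on $\partial\mathcal C$, and $\tilde B$ certifies nothing, since it exists for unsafe sets too. The second step is what allows us to keep the regular value, and hence to obtain a certificate of safety in Corollary IV.3. •

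**Remark IV.5** *(Compact sets):* The second step uses (6) only on $\mathcal C$. If $\mathcal C$ is compact, this holds for $B=\epsilon h$ with $\epsilon>0$ small. Hence $h$ itself is a CBF, which recovers [4, Theorem 3]. •

**Remark IV.6** *(Smooth CBFs):* The CBF $wh$ is as many times differentiable as $h$. In fact, a smooth CBF always exists. Every closed subset of $\mathbb R^n$ is the zero set of a nonnegative smooth function [18, Theorem 2.29]. Let $g_1$ and $g_2$ be such functions for $\mathbb R^n\setminus\operatorname{Int}(\mathcal C)$ and $\mathcal C$, respectively, and apply Theorem IV.2 to the candidate $g_1-g_2$. Like the smooth CBF built in [1] under (ii), the result has zero gradient on $\partial\mathcal C$. •

The function (7) need not be Lipschitz at zero. The next example shows that no construction can avoid this.

**Example IV.7** *(No CBF with locally Lipschitz $\alpha$):* Consider the system without inputs

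$$\dot x=-g^2p^3x,\qquad\dot p=q,\qquad\dot q=-g^2,\qquad\dot g=0,$$

with $h=x$ and $\mathcal C=\{x\ge0\}\subset\mathbb R^4$. Solutions exist for all time and $x$ keeps its sign, so $\mathcal C$ is safe. Let $x(0)>0$. If $g=0$, then $x$ is constant. If $g\ne0$, then $p\to-\infty$, so $x$ is eventually increasing. Thus condition (ii) of Theorem III.1 holds.

For $0<g\le1$, the solution starting at $z_g=(1,0,1,g)$ has $q=1-g^2t$ and $p=(1-q^2)/(2g^2)$. At time $T=2/g^2$ it reaches $(x_g,0,-1,g)$, where

$$x_g=\exp\Big(-\frac1{8g^6}\int_{-1}^1(1-q^2)^3\,dq\Big)=e^{-4/(35g^6)}.$$

Suppose that $B$ is a CBF of $\mathcal C$ whose $\alpha$ is locally Lipschitz. Let $c=\min_{0\le g\le1}B(z_g)>0$, and take $\lambda>0$ with $\alpha(r)\le\lambda r$ on $[0,c]$. Along the solution, $B$ starts at a value of at least $c$ and satisfies $\dot B\ge-\lambda B$ whenever $B\le c$. On the other hand, $B$ is continuously differentiable and vanishes on $\{x=0\}$. Hence, for some $L$ independent of $g$,

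$$c\,e^{-2\lambda/g^2}\le B(x_g,0,-1,g)\le L\,e^{-4/(35g^6)}.$$

This fails for small $g$. △

This example also bears on the proof of case (ii) in [1], which treats the value function $\inf_{t\ge0}h$ as locally Lipschitz. Here that function equals $1$ at $z_0$ and is at most $x_g$ at $z_g$, so it is discontinuous. The additional claim in [1, Remark IV.4], that $\alpha$ can be taken smooth under (ii), fails as well. That claim is not part of Theorem III.1, which holds by Theorem IV.2.

### B. Extended Control Barrier Functions

An *extended CBF* [1] is a candidate $h$ that satisfies (3) with $\alpha(h(x))$ replaced by a comparison function of both $h(x)$ and $\|x\|$. Admissible choices include $\alpha(h(x))\gamma(\|x\|)$, with $\gamma$ positive, continuous and strictly increasing. Dividing by the weight recovers [1, Theorem IV.17], without its regular value assumption.

**Corollary IV.8** *(Every candidate of a safe set is an extended CBF):* Let $h$ be a candidate CBF of $\mathcal C$, and let $k$ be a safe controller. There are $\alpha$ and $\gamma$ as above such that $\nabla h(x)^Tf(x,k(x))\ge-\alpha(h(x))\gamma(\|x\|)$ for all $x\in\mathcal C$.

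*Proof.* Take $F$, $w$, $B$ and $\alpha$ from the proof of Theorem IV.2. On $\mathcal C$ we have $0\le B\le h\le\alpha(h)$, so

$$w\,L_Fh=L_FB-h\,L_Fw\ge-\alpha(h)\,(1+|L_Fw|).$$

It suffices to set $\gamma(s)=s+\max_{\|x\|\le s}\,(1+|L_Fw(x)|)/w(x)$. ∎

## V. Converse Results for Joint Safety and Stability

We now answer (P2). The origin is *safely stabilizable* on $\mathcal C$ if some safe controller makes it asymptotically stable with a region of attraction containing $\mathcal C$.

**Corollary V.1** *(Safe stabilization yields a compatible pair):* If $\mathcal C$ has a candidate CBF and the origin is safely stabilizable on $\mathcal C$, then there is a compatible CLF-CBF pair on $\mathcal C$.

*Proof.* Let $k$ be a safe stabilizing controller. Theorem II.4, applied to the closed loop, gives a CLF on an open set containing $\mathcal C$ for which $u=k(x)$ satisfies (4). Theorem IV.2 gives a CBF for which the same input satisfies (3). ∎

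This is the argument of [1, Theorem V.3(ii)], now free of side conditions. Using Corollary IV.8 in place of Theorem IV.2 gives part (iii) of that theorem.

**Remark V.2** *(Strict compatibility):* We do not reprove [1, Theorem V.3(i)], which needs a further hypothesis. It asserts in particular that a strictly compatible pair exists if $\mathcal C$ is compact, $h$ is proper (which we read as $|h|\to\infty$ at infinity), one controller makes $\dot h>0$ on $\partial\mathcal C$, and another stabilizes the origin with a region of attraction containing $\mathcal C$.

These assumptions hold for $\dot x=u$ and $h=(1-x^2)(x-2)(x-3)$, with the controllers $h'(x)$ and $-x$. Here $\mathcal C=[-1,1]\cup[2,3]$. A strict inequality in (3) forces $u>0$ at $x=2$ and $u<0$ at $x=3$. A strictly compatible $V$ would therefore have $V'(2)<0<V'(3)$. It would then have a critical point in $(2,3)$, contradicting (4). •

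## VI. Conclusions

We have shown that any function defining a safe set becomes a CBF after multiplication by a suitable positive smooth weight. One elementary argument replaces the four cases of the converse theorem in [1] and removes their assumptions. It also yields the converse theorem for extended CBFs, and a compatible CLF-CBF pair for every safely stabilizable system on such a set. The resulting class $\mathcal K_\infty$ function may fail to be Lipschitz at zero, and we have shown that this is unavoidable. A natural next question is which unbounded safe sets admit a CBF whose class $\mathcal K_\infty$ function is Lipschitz.

## References

[1] P. Mestres and J. Cortés, "Converse theorems for certificates of safety and stability," arXiv:2406.14823. Statement numbers refer to the revised arXiv version.

[2] P. Wieland and F. Allgöwer, "Constructive safety using control barrier functions," *IFAC Proceedings Volumes*, vol. 40, no. 12, pp. 462–467, 2007.

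[3] A. D. Ames, X. Xu, J. W. Grizzle, and P. Tabuada, "Control barrier function based quadratic programs for safety critical systems," *IEEE Transactions on Automatic Control*, vol. 62, no. 8, pp. 3861–3876, 2017.

[4] A. D. Ames, S. Coogan, M. Egerstedt, G. Notomista, K. Sreenath, and P. Tabuada, "Control barrier functions: theory and applications," in *European Control Conference*, 2019, pp. 3420–3431.

[5] S. Prajna and A. Rantzer, "On the necessity of barrier certificates," *IFAC Proceedings Volumes*, vol. 38, no. 1, 2005.

[6] S. Ratschan, "Converse theorems for safety and barrier certificates," *IEEE Transactions on Automatic Control*, vol. 63, no. 8, pp. 2628–2632, 2018.

[7] J. Liu, "Converse barrier functions via Lyapunov functions," *IEEE Transactions on Automatic Control*, vol. 67, no. 1, pp. 497–503, 2022.

[8] M. Maghenem and R. G. Sanfelice, "On the converse safety problem for differential inclusions: solutions, regularity, and time-varying barrier functions," *IEEE Transactions on Automatic Control*, vol. 68, no. 1, pp. 172–187, 2023.

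[9] Z. Lyu, X. Xu, Y. Hong, and L. Xie, "On converse zeroing barrier functions," *Automatica*, 2025.

[10] R. Konda, A. D. Ames, and S. Coogan, "Characterizing safety: minimal control barrier functions from scalar comparison systems," *IEEE Control Systems Letters*, vol. 5, no. 2, pp. 523–528, 2021.

[11] J. J. Choi, D. Lee, K. Sreenath, C. J. Tomlin, and S. L. Herbert, "Robust control barrier-value functions for safety-critical control," in *IEEE Conference on Decision and Control*, 2021, pp. 6814–6821.

[12] Y. Lin, E. D. Sontag, and Y. Wang, "A smooth converse Lyapunov theorem for robust stability," *SIAM Journal on Control and Optimization*, vol. 34, no. 1, pp. 124–160, 1996.

[13] P. Ong, M. H. Cohen, T. G. Molnar, and A. D. Ames, "On the properties of optimal-decay control barrier functions," arXiv:2507.12717, 2025.

[14] R. Lin, F. Pasqualetti, and M. Egerstedt, "On the degree of safety: beyond safe or unsafe with control barrier functions," arXiv:2609.03319, 2026.

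[15] H. Whitney, "Analytic extensions of differentiable functions defined in closed sets," *Transactions of the American Mathematical Society*, vol. 36, pp. 63–89, 1934.

[16] M. Nagumo, "Über die Lage der Integralkurven gewöhnlicher Differentialgleichungen," *Proceedings of the Physico-Mathematical Society of Japan*, vol. 24, pp. 551–559, 1942.

[17] H. K. Khalil, *Nonlinear Systems*, 3rd ed. Prentice Hall, 2002.

[18] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed. Springer, 2013.
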